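# An elementary proof of the classification of large products of double cosets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pawlowski classified the pairs $x,y\in \mathrm{SU}(n)$ with $KxKyK=\mathrm{SU}(n)$ when $K$ is $\mathrm{SO}(n)$, $\mathrm{Sp}(n/2)$ or $\mathrm S(\mathrm U(n/2)\times \mathrm U(n/2))$. His proof uses the solution of the multiplicative eigenvalue problem by quantum Schubert calculus, a real form of that theorem, and a long calculation in $\mathrm{SU}(4)$. We give a short proof that uses only the standard $KAK$ matrix decompositions and calculus. We also reprove his necessary condition for general simply connected groups, and we settle the case of unequal blocks, which he left open.

## 1. Introduction

Let $G$ be a compact, simple, simply connected Lie group with an involutive automorphism $\theta$. The fixed group $K=G^\theta$ is connected [He, Ch. VII, §8], so it is the only symmetric subgroup attached to $\theta$. Put
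$$\Phi(g)=g\,\theta(g)^{-1}.$$
The problem is to decide when $KxKyK=G$.

### The theorems

Choose $\mathfrak a\subset i\mathfrak g$ so that $i\mathfrak a$ is maximal abelian in the $(-1)$-eigenspace of $d\theta$. The *restricted roots* $\alpha$ are the nonzero joint eigenvalues of $\operatorname{ad}\mathfrak a$ on $\mathfrak g_{\mathbb C}$. The hyperplanes on which some $\alpha$ takes an integer value cut $\mathfrak a$ into *alcoves*. Fix an alcove $\mathcal A$ with $0\in\overline{\mathcal A}$. The *extended affine Weyl group* consists of the maps $X\mapsto w(X+Z)$, where $w$ is in the Weyl group of the restricted roots and $Z\in\mathfrak a$ satisfies $\alpha(Z)\in\mathbb Z$ for all $\alpha$.

**Theorem A** ([P, Theorem 1.1]). *Suppose $KxKyK=G$. Then $KyK=Kx^{-1}K$. If $x=\exp(i\pi X)$ with $X\in\overline{\mathcal A}$, then $X$ is fixed by every element $f$ of the extended affine Weyl group with $f(\mathcal A)=\mathcal A$.*

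**Theorem B** ([P, Theorem 1.2]). *Let $G=\mathrm{SU}(n)$. In each case below, $KxKyK=G$ if and only if the stated condition holds.*

* **AI.** *Here $\theta(g)=\bar g$ and $K=\mathrm{SO}(n)$. The condition is that $\Phi(x)$ and $\Phi(y)$ both have characteristic polynomial $z^n+(-1)^n$.*

* **AII.** *Here $n=2m$, $\theta(g)=\Omega\bar g\Omega^{-1}$ with $\Omega=\left(\begin{smallmatrix}0&-I\\ I&0\end{smallmatrix}\right)$, and $K=\mathrm{Sp}(m)$. The condition is that $\Phi(x)$ and $\Phi(y)$ both have characteristic polynomial $(z^m+(-1)^m)^2$.*

* **AIII.** *Here $n=2p$, $\theta(g)=JgJ$ with $J=\operatorname{diag}(I_p,-I_p)$, and $K=\mathrm S(\mathrm U(p)\times\mathrm U(p))$. The condition is that $\Phi(x)$ and $\Phi(y)$ have the same eigenvalues $e^{\pm2\pi i t_1},\dots,e^{\pm 2\pi i t_p}$, where*
$$\tfrac12\ge t_1\ge\dots\ge t_p\ge0,\qquad t_j+t_{p+1-j}=\tfrac12\quad\text{for all }j.$$
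*Equivalently, the upper left $p\times p$ corners of $x$ and $y$ have the same singular values $\sigma_1\ge\dots\ge\sigma_p$, and $\sigma_j^2+\sigma_{p+1-j}^2=1$ for all $j$.*

In [P], the AIII eigenvalue condition is printed with $e^{\pm\pi i t_j}$ and with the index $n+1-j$. We have corrected these two misprints so that it agrees with the singular value condition stated there. Automorphisms of $\mathrm{SU}(n)$ preserve or invert spectra, so the spectral criteria also apply to all conjugates of the three involutions.

### Previous work

Zhang, Vala, Sastry and Whaley [ZVSW] proved sufficiency in type AI for $n=4$; this is the "B gate" of quantum computing. The symmetries that single out this gate are also discussed in [SB]. The AIII case with every $t_j=1/4$ is the block-ZXZ decomposition [DD].

To my knowledge, the only previous proof of Theorem B is that of [P]. It has three ingredients.

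1. Necessity is deduced from Theorem A and the Lam–Postnikov description [LP] of the symmetries of the alcove.
2. Sufficiency in type AI, and through it in type AII, rests on two deep theorems. Agnihotri and Woodward [AW] describe the spectra of products of unitary matrices by quantum Littlewood–Richardson inequalities. Falbel and Wentworth [FW] show that the same spectra occur for products of two symmetric unitary matrices. The inequalities are then verified in [P].
3. Sufficiency in type AIII is reduced to $\mathrm{SU}(2)$ and $\mathrm{SU}(4)$. The second case is split into two parameter ranges, one treated by polynomial elimination and the other by a Jacobian factorization and a continuity argument.

### What is new

None of these three ingredients is needed.

* In type AI, given $g$, we choose $h$ to maximize the product of the absolute discriminants of $\Phi(h)$ and $\Phi(hg)$. The second derivative test forces both spectra to be regular polygons. Then $g=h^{-1}(hg)$ is the required factorization (§3).
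* In type AIII, one formula gives the middle factor for all $p$ and all parameters (§4).
* Necessity is read directly from the spectrum (§2).

Sections 2–4 are the complete proof of Theorems A and B. Section 5 is a supplement. It proves the following new result, which finishes the classification for $\mathrm{SU}(n)$.

**Theorem C.** *Let $1\le p<q$, $r=q-p$, $G=\mathrm{SU}(p+q)$ and $K=\mathrm S(\mathrm U(p)\times \mathrm U(q))$. Then $KxKyK=G$ if and only if the upper left $p\times p$ corners of $x$ and $y$ have the same singular values $\sigma_1\ge\dots\ge\sigma_p$ and, for $1\le i,j\le p$,*
$$\sigma_i^2+\sigma_j^2\le1\ \text{ if } i+j=p+1,\qquad \sigma_i^2+\sigma_j^2\ge1\ \text{ if } i+j=p+1-r .$$

**Sources of ideas.** The use of central elements for necessity and the reduction of AII to AI come from [P]. Summing second variations at an extremum is modelled on Frankel's proof that compact minimal hypersurfaces meet in positive Ricci curvature [F]. The perturbation formula (2) is the one behind Dyson's circular Brownian motion [D]. The argument for Lemma 3(c) goes back to Stieltjes [S, §6.7]. The commutator in §4 is in the spirit of Gotô [G]. All these steps are proved below.

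### Standard facts used

For Theorem A we use two textbook facts [He, Ch. VII, §§2, 8]. Each Weyl group element is induced by conjugation by an element of $K$. Each double coset contains $\exp(i\pi X)$ for exactly one $X\in\overline{\mathcal A}$.

For Theorem B we use only the existence of the $KAK$ decomposition [He, Ch. V, Theorem 6.7], which in type AIII is the cosine–sine decomposition [PW]. It says that every double coset contains a matrix of the following form.

* **AI:** a diagonal matrix $d\in\mathrm{SU}(n)$.
* **AII:** $\Delta(d)$ with $d\in \mathrm{SU}(m)$ diagonal, where $\Delta(g)=\operatorname{diag}(g,g)$.
* **AIII:** $a_t=\begin{pmatrix}\cos\pi T&-\sin\pi T\\ \sin\pi T&\cos\pi T\end{pmatrix}$, where $T=\operatorname{diag}(t_1,\dots,t_p)$ and $\frac12\ge t_1\ge\dots\ge t_p\ge0$.

Each of these representatives $a$ satisfies $\Phi(a)=a^2$. In type AII we have $\theta(\Delta(g))=\Delta(\bar g)$, so $\Delta(\mathrm{SO}(m))\subset K$.

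## 2. Necessity

**Lemma 1.** *If $KxKyK=G$ and $\Phi(s)$ is central, then $KsxK=Ky^{-1}K=KxK$.*

*Proof.* The elements $s$ and $\theta(s)$ differ by a central factor. So conjugation by $s$ commutes with $\theta$, and $sK=Ks$. Hence $1\in G=sG=KsxKyK$, which gives $KsxK=Ky^{-1}K$. The case $s=1$ gives the other equality. ∎

**Proof of Theorem A.** Lemma 1 gives $KyK=Kx^{-1}K$. Write $f$ as $X\mapsto w(X+Z)$ and put $s=\exp(i\pi Z)$. The eigenvalues of $\operatorname{ad}Z$ are integers, so $\Phi(s)=\exp(2\pi iZ)$ is central. The element $\exp(i\pi f(X))$ is $K$-conjugate to $sx$, so it lies in $KxK$ by Lemma 1. Since $X$ and $f(X)$ both lie in $\overline{\mathcal A}$, they are equal. ∎

From here to the end of §4 we are in the setting of Theorem B. Spectra are counted with multiplicity.

**Lemma 2.** *$KgK=Kg'K$ if and only if $\Phi(g)$ and $\Phi(g')$ have the same spectrum.*

*Proof.* For $k_1,k_2\in K$ we have $\Phi(k_1gk_2)=k_1\Phi(g)k_1^{-1}$. This proves "only if" and reduces "if" to the representatives above.

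In type AI, suppose $d^2$ and $d'^2$ have the same spectrum. After conjugating $d'$ by a signed permutation matrix of determinant $1$, we have $d^2=d'^2$. Then $d^{-1}d'$ is diagonal with entries $\pm1$ and determinant $1$, so it lies in $K$. Applying $\Delta$ to this argument gives type AII. In type AIII, the spectrum $e^{\pm2\pi it_j}$ of $a_t^2$ determines $t$. ∎

**Necessity in Theorem B.** Suppose $KxKyK=G$. If $\Phi(s)=\zeta I$, then $\Phi(sx)=\zeta\, s\Phi(x)s^{-1}$. By Lemmas 1 and 2, the spectrum of $\Phi(x)$ is therefore invariant under multiplication by $\zeta$.

* **AI.** Take $s=s_n:=e^{\pi i/n}\operatorname{diag}(-1,1,\dots,1)\in\mathrm{SU}(n)$, so that $\zeta=e^{2\pi i/n}$. The characteristic polynomial of $\Phi(x)$ is then $z^n+c$, and $\det\Phi(x)=1$ gives $c=(-1)^n$.
* **AII.** Take $s=\Delta(s_m)$. If $x\in K\Delta(d)K$, the same argument applies to $d^2\in \mathrm{SU}(m)$.
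* **AIII.** Take $s=a_{(1/2,\dots,1/2)}$, so that $\zeta=-1$. If $x\in Ka_tK$, the nondecreasing list $\cos2\pi t_1,\dots,\cos 2\pi t_p$ is symmetric about $0$. This says $t_j+t_{p+1-j}=\frac12$. The corner of $x$ has singular values $\cos\pi t_j$, which shows that the two forms of the condition are equivalent.

All the spectra in Theorem B are invariant under inversion, and $\Phi(x^{-1})=x^{-1}\Phi(x)^{-1}x$. Since $KyK=Kx^{-1}K$, the matrix $\Phi(y)$ has the same spectrum as $\Phi(x)$. ∎

Conversely, if $x$ and $y$ satisfy the condition of Theorem B, the same observation and Lemma 2 give $Kx^{-1}K=KxK=KyK$. So it remains to prove that
$$G=Kx^{-1}KxK$$
whenever $x$ satisfies the condition.

## 3. Sufficiency in types AI and AII

In type AI we have $\Phi(h)=hh^T$. If $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $hh^T$, put
$$\delta(h)=\prod_{j<l}|\lambda_j-\lambda_l|^2 .$$
Let $\mathcal S$ be the space of real symmetric traceless $n\times n$ matrices, with inner product $\frac12\operatorname{tr}(HH')$. For $V\in\mathcal S$ define the subspace
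$$L_V=\{VY-YV:\ Y\text{ real and skew-symmetric}\}\subset\mathcal S .$$

**Lemma 3.** *Let $h\in\mathrm{SU}(n)$ with $\delta(h)>0$. For $H\in\mathcal S$ put $f_H(t)=\log\delta(e^{itH/2}h)$. There is a matrix $V=V(h)\in\mathcal S$ with the following properties.*

(a) *$f_H'(0)=\operatorname{tr}(VH)$ for all $H\in \mathcal S$.*

(b) *On $L_V$, the function $H\mapsto f_H''(0)$ is a quadratic form with trace $\operatorname{tr}(V^2)$.*

(c) *If $V=0$, then $hh^T$ has characteristic polynomial $z^n+(-1)^n$.*

*Proof.* The matrix $\Phi(e^{itH/2}h)$ is conjugate to the unitary matrix $M(t)=e^{itH}hh^T$. For small $t$ its eigenvalues $\lambda_j=e^{i\varphi_j}$ are simple. So the angles $\varphi_j$ and orthonormal eigenvectors $u_j$ can be chosen smoothly in $t$. Writing $h=k_1dk_2$ gives $M(0)=k_1d^2k_1^T$, so we take the $u_j(0)$ to be the columns of $k_1$, which are real.

Put $H_{lj}=u_l^*Hu_j$. For $j\neq l$ put $c_{jl}=\cot\frac{\varphi_j-\varphi_l}{2}$. Then $c_{lj}=-c_{jl}$ and
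$$\frac{2\lambda_j}{\lambda_j-\lambda_l}=1-ic_{jl}.\tag{1}$$
Differentiate $Mu_j=\lambda_ju_j$, using $M'=iHM$, and multiply on the left by $u_l^*$. The cases $l=j$ and $l\ne j$ give
$$\varphi_j'=H_{jj},\qquad u_l^*u_j'=\frac{i\lambda_j}{\lambda_j-\lambda_l}H_{lj}.$$
Differentiate the first identity and expand $u_j'$ in the basis $(u_l)$. Since $u_j^*u_j'$ is purely imaginary, (1) gives
$$\varphi_j''=2\operatorname{Re}(u_j^*Hu_j')=\sum_{l\ne j}c_{jl}|H_{jl}|^2.\tag{2}$$

From now on everything is evaluated at $t=0$. We have $\log\delta=\sum_{j<l}\log\bigl(4\sin^2\frac{\varphi_j-\varphi_l}2\bigr)$. Define
$$v_j=\frac{\partial\log\delta}{\partial\varphi_j}=\sum_{l\ne j}c_{jl},\qquad V=\sum_jv_ju_ju_j^T .$$
The $v_j$ sum to zero, so $V\in\mathcal S$.

(a) By the chain rule, $f_H'(0)=\sum_jv_jH_{jj}=\operatorname{tr}(VH)$.

(b) The commutator of $V$ with $u_ju_l^T-u_lu_j^T$ is $(v_j-v_l)(u_ju_l^T+u_lu_j^T)$. So the matrices $u_ju_l^T+u_lu_j^T$ with $j<l$ and $v_j\ne v_l$ form an orthonormal basis of $L_V$. In particular, for $H\in L_V$ every $\varphi_j'=H_{jj}$ vanishes. The chain rule and (2) then give
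$$f_H''(0)=\sum_jv_j\varphi_j''=\sum_{j<l}(v_j-v_l)\,c_{jl}\,H_{jl}^2 .$$
Sum this over the basis. Pairs with $v_j=v_l$ contribute zero and may be included, so the trace is
$$\sum_{j<l}(v_j-v_l)c_{jl}=\sum_jv_j\sum_{l\ne j}c_{jl}=\sum_jv_j^2=\operatorname{tr}(V^2).$$

(c) Let $\chi(z)=\prod_j(z-\lambda_j)=\sum_kb_kz^k$. By (1),
$$\frac{\lambda_j\chi''(\lambda_j)}{\chi'(\lambda_j)}=\sum_{l\ne j}\frac{2\lambda_j}{\lambda_j-\lambda_l}=n-1-iv_j .$$
If $V=0$, the polynomial $z\chi''-(n-1)\chi'=\sum_kk(k-n)b_kz^{k-1}$ has $n$ distinct roots and degree less than $n$. Hence $b_k=0$ for $0<k<n$. Finally $b_0=(-1)^n$, because $\det(hh^T)=1$. ∎

**Sufficiency in type AI.** Let $\Phi(x)$ have characteristic polynomial $z^n+(-1)^n$, and let $g\in \mathrm{SU}(n)$. By compactness, choose $h\in\mathrm{SU}(n)$ to maximize
$$\delta(h)\,\delta(hg).$$
The maximum is positive. Indeed, the discriminants of $\Phi(h)$ and $\Phi(hg)$ are real-analytic functions of $h$ on a connected manifold. Neither vanishes identically, so their product does not.

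Replacing $h$ by $e^{itH/2}h$ also replaces $hg$ by $e^{itH/2}hg$. So Lemma 3 applies to both factors with the same $H$. By (a), the first derivative test gives $V(hg)=-V$, where $V=V(h)$.

Since $L_{-V}=L_V$, the two quadratic forms in (b) are defined on the same space. By the second derivative test, their sum is negative semidefinite. By (b), its trace is $2\operatorname{tr}(V^2)$. Hence $V(h)=V(hg)=0$.

By (c) and Lemma 2, both $h$ and $hg$ lie in $KxK$. Therefore $g=h^{-1}(hg)\in Kx^{-1}KxK$. ∎

**Sufficiency in type AII.** We may take $x=\Delta(d)$, where $d^2$ has characteristic polynomial $z^m+(-1)^m$. By type AI, the set $Kx^{-1}KxK$ contains
$$\Delta\bigl(\mathrm{SO}(m)\,d^{-1}\,\mathrm{SO}(m)\,d\,\mathrm{SO}(m)\bigr)=\Delta(\mathrm{SU}(m)).$$
This subgroup meets every double coset, so $Kx^{-1}KxK=G$. ∎

## 4. Sufficiency in type AIII

We may take $x=a_t$ with $t_j+t_{p+1-j}=\frac12$. Let $F$ be the $p\times p$ permutation matrix that reverses the coordinates. The matrices $C=\cos2\pi T$ and $S=\sin2\pi T$ satisfy $FC=-CF$ and $FS=SF$. Hence the unitary involutions
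$$R=xJx^{-1}=\begin{pmatrix}C&S\\S&-C\end{pmatrix},\qquad E=\begin{pmatrix}F&0\\0&-F\end{pmatrix}$$
anticommute. So $R$ exchanges the two eigenspaces of $E$, and each has dimension $p$.

Since $E$ commutes with $J$, its $(+1)$-eigenspace has an orthonormal basis $w_1,\dots,w_p$ of eigenvectors of $J$. The vectors $Rw_j$ form a basis of its $(-1)$-eigenspace. Given any double coset $Ka_\tau K$, put
$$k=I+\sum_{j=1}^p(e^{2\pi i\tau_j}-1)\,w_jw_j^* .$$
This matrix is unitary, commutes with $J$, and fixes every $Rw_j$. Consequently
$$(kRk^{-1}R)\,w_j=e^{2\pi i\tau_j}w_j,\qquad (kRk^{-1}R)\,Rw_j=e^{-2\pi i\tau_j}Rw_j .$$

Multiply $k$ by a scalar to make its determinant $1$. Then $k\in K$, and $kRk^{-1}R$ is unchanged. So
$$\Phi(x^{-1}kx)=x^{-1}(kRk^{-1}R)\,x$$
has the same spectrum as $\Phi(a_\tau)$. By Lemma 2, $Ka_\tau K=Kx^{-1}kxK$. As $\tau$ was arbitrary, $G=Kx^{-1}KxK$. This completes the proof of Theorem B. ∎

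## 5. Supplement: unequal blocks

We now prove Theorem C. Write $n=p+q=2p+r$. By the cosine–sine decomposition [PW], the double cosets are classified by the singular values of the upper left $p\times p$ corner, and every list of $p$ numbers in $[0,1]$ occurs. In particular $Kx^{-1}K=KxK$. By Lemma 1, it suffices to decide when $KxKxK=G$.

Call an $n\times p$ matrix with orthonormal columns a *frame*, and let $\sigma$ be the list of singular values of the corner of $x$. Then $KxKxK=G$ is equivalent to the following statement.

> $(*)$ For every $\tau\in[0,1]^p$ there are frames $P,Q,U$ such that $P^*Q$ has singular values $\tau$, while $P^*U$ and $Q^*U$ both have singular values $\sigma$.

Indeed, if $g=g_1g_2$ with $g_1,g_2\in KxK$, take $P,Q,U$ to be the first $p$ columns of $I,g,g_1$. Conversely, complete the frames to matrices $g_P,g_Q,g_U\in \mathrm{SU}(n)$ and write $g_P^{-1}g_Q=(g_P^{-1}g_U)(g_U^{-1}g_Q)$.

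**Necessity.** Apply $(*)$ with $\tau=0$. The matrices $A=U^*PP^*U$ and $B=U^*QQ^*U$ both have eigenvalues $\sigma_i^2$. Since $P^*Q=0$, the matrix
$$(I-B)-A=U^*(I-PP^*-QQ^*)U$$
is positive semidefinite of rank at most $r$. Write $\lambda_i$ for the $i$-th largest eigenvalue. Weyl's inequalities [HJ, §4.3] give
$$\lambda_i(A)\le\lambda_i(I-B)\quad(i\le p),\qquad \lambda_i(A)\ge\lambda_{i+r}(I-B)\quad(i\le p-r).$$
Since $\lambda_i(I-B)=1-\sigma_{p+1-i}^2$, these are the inequalities of Theorem C.

**Sufficiency.** We use the following result of Holtz [Ho, Corollary 2].

> If $\nu_1>-\nu_2>\nu_3>\dots>(-1)^{\ell-1}\nu_\ell>0$, there is a real symmetric tridiagonal matrix with eigenvalues $\nu_1,\dots,\nu_\ell$ and diagonal $(c,0,\dots,0)$, where $c>0$.

These matrices have norm $\nu_1$. By taking limits, the statement also holds with weak inequalities and $c\ge0$.

Put $\mu_i=\frac12-\sigma_i^2$. For $i\le p$ let $a_i=\max(\mu_{p+1-i},0)$ and $b_i=\max(-\mu_i,0)$. For $i>p$ let $a_i=b_i=0$. The hypotheses give $a_i\ge b_i\ge a_{i+r}$ for all $i$. Thus the nonzero $\mu_j$ are partitioned into the $r$ possibly empty sequences
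$$a_i,\ -b_i,\ a_{i+r},\ -b_{i+r},\ \dots\qquad(1\le i\le r),$$
each stopped before its first zero. Holtz's result applies to each nonempty sequence. Let $M$ be the direct sum of the resulting matrices, padded with a zero block to size $p$. Its eigenvalues are $\mu_1,\dots,\mu_p$.

Let $F$ now be the diagonal matrix with entries $1,-1,1,\dots$ along each block. Then $M+FMF$ is diagonal and nonnegative. It has at most $r$ nonzero entries, all in positions where $F$ has entry $1$. So $M+FMF=N^TN$ for a real $r\times p$ matrix $N$ with $NF=N$. Put
$$D=(\tfrac12I-M)^{1/2},\qquad U=\begin{pmatrix}D\\DF\\N\end{pmatrix},\qquad P=\begin{pmatrix}I\\0\\0\end{pmatrix}.$$
Then $U^*U=I-M-FMF+N^TN=I$, so $U$ is a frame. Also $P^*U=D$ has singular values $\sigma$.

We finish as in §4. Let $E$ exchange the first two summands of $\mathbb C^p\oplus\mathbb C^p\oplus\mathbb C^r$. Since $EU=UF$, it commutes with $UU^*$. Its $(-1)$-eigenspace therefore has an orthonormal basis $w_j=(u_j,-u_j,0)/\sqrt2$ of eigenvectors of $UU^*$, where $u_1,\dots,u_p$ is an orthonormal basis of $\mathbb C^p$.

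For complex numbers $\zeta_j$ of modulus $1$, put
$$k=I+\sum_j(\zeta_j-1)w_jw_j^*,\qquad Q=kP .$$
The unitary matrix $k$ commutes with $UU^*$, so $Q^*UU^*Q=P^*UU^*P$. Hence $Q^*U$ has singular values $\sigma$. Finally,
$$P^*Q=\sum_j\frac{1+\zeta_j}{2}\,u_ju_j^*$$
has singular values $|1+\zeta_j|/2$, which can be any numbers in $[0,1]$. This proves $(*)$ and Theorem C. ∎
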